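\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Cov}{Cov}

\title{List colorings of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{pair degeneracy} $\pd(H)$ of a hypergraph $H$ is the least degeneracy of a graph that has an edge inside every edge of $H$. The list chromatic number of $H$ is at most $\pd(H)+1$. We prove two lower bounds for $r$-uniform hypergraphs, with $r$ fixed.
\begin{enumerate}
\item The list chromatic number is always at least $(\frac1{r-1}-o(1))\log_r\pd(H)$. This extends Alon's theorem on degrees and choice numbers to all uniform hypergraphs. It also shows that the bound of Saxton and Thomason for simple regular hypergraphs holds without regularity, as they suggested.
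\item The least list chromatic number of a simple $d$-regular hypergraph is $\Theta(\frac{\ln d}{r})$ for large $d$, with absolute implied constants. This improves the container bound by a factor of order $\ln r$ and closes, up to an absolute constant, the gap left by M\'eroueh and Thomason.
\end{enumerate}
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a finite hypergraph whose edges have size $r\ge2$. A vertex coloring is \emph{proper} if no edge is monochromatic. The \emph{list chromatic number} $\ch(H)$ is the least $\ell$ such that, whenever each vertex is given a list of $\ell$ colors, $H$ can be properly colored from the lists. For graphs, this notion is due to Vizing \cite{V} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

The list chromatic number of a graph is governed by its density. A graph of degeneracy $k$ can be colored greedily from lists of size $k+1$, and Alon \cite{A} proved that it needs lists of size $(\frac12-o(1))\log_2k$. For hypergraphs, density alone gives nothing. If we fix a perfect matching and take all triples containing one of its edges, then the degrees are linear, but lists of size $2$ suffice.

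For this reason, most work has concerned \emph{simple} hypergraphs, in which two edges share at most one vertex. Haxell and Pei \cite{HP} treated Steiner triple systems, and Haxell and Verstra\"ete \cite{HV} treated simple regular $3$-graphs. Alon and Kostochka \cite{AK1} proved that the list chromatic number of a simple $r$-graph tends to infinity with its average degree. They also handled certain dense hypergraphs that are not simple \cite{AK2}. Saxton and Thomason \cite{ST1,ST2} found the logarithmic rate of growth, and this problem was one of the origins of the hypergraph container method \cite{BMS,ST2}. They proved that a simple $r$-graph of average degree $d$ satisfies
\begin{equation}\label{eq:irr}
\ch(H)\ge\Big(\frac1{(r-1)^2}-o(1)\Big)\log_rd,
\end{equation}
and that if it is also regular, then
\begin{equation}\label{eq:reg}
\ch(H)\ge\Big(\frac1{r-1}-o(1)\Big)\log_rd.
\end{equation}
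They suggested that \eqref{eq:reg} might hold without regularity, and that it might be best possible. We show that the first suggestion is correct, in a form that does not even require simplicity, and that the second fails for large $r$.

\subsection{Arbitrary uniform hypergraphs}

A graph $\Gamma$ on $V(H)$ is a \emph{skeleton} of $H$ if every edge of $H$ contains both ends of some edge of $\Gamma$. The \emph{pair degeneracy} $\pd(H)$ is the least degeneracy of a skeleton. A proper coloring of a skeleton is a proper coloring of $H$, so $\ch(H)\le\pd(H)+1$. This explains the example above, where the matching is a skeleton. Our first theorem says that there is no other explanation for a bounded list chromatic number.

\begin{theorem}\label{thm:main}
Fix $r\ge2$. Every $r$-graph $H$ satisfies
$$\Big(\frac1{r-1}-o(1)\Big)\log_r\pd(H)\le\ch(H)\le\pd(H)+1,$$
where $o(1)\to0$ as $\pd(H)\to\infty$.
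\end{theorem}

The exponential gap between the two bounds is needed already for graphs, as complete graphs and complete bipartite graphs show. A skeleton of a simple $r$-graph $H$ has at least as many edges as $H$. Hence, $\pd(H)\ge d/r$ if $H$ is simple with average degree $d$, and we get the following improvement of \eqref{eq:irr}.

\begin{corollary}\label{cor:simple}
Fix $r\ge 2$. Every simple $r$-graph of average degree $d$ satisfies \eqref{eq:reg}.
\end{corollary}

The proof of Theorem \ref{thm:main} is given in Section \ref{sec:main}.

\subsection{Regular hypergraphs}

M\'eroueh and Thomason \cite{MT} tested the sharpness of \eqref{eq:reg} on random $r$-partite hypergraphs. They found that it is optimal for $r=2$ and $r=3$, so Corollary \ref{cor:simple} is asymptotically sharp in these cases. For large $r$, however, the sparse random examples need lists of size about $(\ln d)/r$, while \eqref{eq:reg} gives only about $(\ln d)/(r\ln r)$. This left open whether better examples exist or the container bound is too weak. We show that the latter is true.

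\begin{theorem}\label{thm:regular}
Let $r\ge4$, and let $d$ be sufficiently large with respect to $r$.
\begin{enumerate}
\item Every simple $d$-regular $r$-graph $H$ satisfies $\ch(H)\ge\frac{\ln d}{24r}$.
\item Some simple $d$-regular $r$-graph $H$ satisfies $\ch(H)\le\frac{10\ln d}{r}$.
\end{enumerate}
\end{theorem}

The new part is the lower bound, proved in Section \ref{sec:regular}. The upper bound is a crude form of the result of \cite{MT}, and we include a short proof in Section \ref{sec:constr}.

\section{Proof overview}

We adapt a two-step strategy from Tomon's work on degree-bounded graphs \cite{T}. There, one first looks for a sparse auxiliary hypergraph with an edge inside every $k$-subset of a neighborhood. It is obtained by rounding a linear program, and if the program has no cheap solution, then the dual solution produces a forbidden configuration. Second, the size of the auxiliary edges is lowered one unit at a time, by passing to the links of a small sampled set.

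\medskip\noindent
\textbf{Outline of the proof of Theorem \ref{thm:main}.} We use the following two steps.
\begin{enumerate}
\item If $H$ has no sparse skeleton, then linear programming duality gives a probability distribution on its edges in which codegrees are small compared to degrees (Lemma \ref{lem:dual}). The degrees may be very uneven.
\item Given an independent set $I$, we expose the vertices of a random edge one position at a time. At each position we find a small set $T\subset I$ and a set $X$ disjoint from $I$. Suitably scaled, the edges through $T$ have almost the same degrees at the later positions as all the edges avoiding $X$ (Lemma \ref{lem:link}). We then continue with the edges through $T$.
\end{enumerate}
All the mass must be lost by the last position. Since degrees are preserved, the sets $X$ together contain a $(1/r-o(1))$-fraction of the vertices, weighted by degree. They are determined by the sets $T$, so there are few possibilities for them, and random lists defeat all possibilities at once.

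This last deduction, and the idea of scanning the vertices in order of decreasing degree, are due to Saxton and Thomason \cite{ST2}. Their single scan excludes a fraction of about $1/r!$, and iterating it destroys the order. The new point is that one scan can exclude the optimal fraction $1/r$. We achieve this with the classical sign rule for balancing vectors. Euclidean norms of degree vectors were used earlier in the container lemma of Balogh and Samotij \cite{BS}.

\medskip\noindent
\textbf{Outline of the proof of Theorem \ref{thm:regular}.} An excluded set containing only a $1/r$-fraction of the vertices costs a factor of $\ln r$ in the list argument. We show that either the excluded set is much larger, or part of it has a much shorter description. To this end, we maintain excluded sets $U_0,\dots,U_J$ with shorter and shorter descriptions. If all of them are small, then we build a distribution on edges that avoids them one after the other, and this exposes a new excluded set. To avoid $U_j$, we make the events of meeting it nearly $k$-wise independent, by an energy increment in the style of Frieze and Kannan \cite{FK}. We then apply truncated inclusion-exclusion, as in Brun's sieve and in \cite{EGLNV}.

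\section{Preliminaries}

\noindent
\textbf{Notation.} A vertex set is \emph{independent} if it contains no edge. Throughout, $r$ is fixed, and asymptotic notation may depend on it. Let $\mu$ be a nonnegative measure on tuples $(v_1,\dots,v_r)\in V^r$. We write $\|\mu\|$ for its total mass, and
$$\mu_i(u)=\mu(v_i=u),\qquad \mu_{ij}(u,v)=\mu(v_i=u,\ v_j=v)$$
for its marginals. The restriction of $\mu$ to an event $\mathcal E$, without normalization, is denoted by $\mu|_{\mathcal E}$. For a function $w$ on $V$ and $S\subset V$, let $w(S)=\sum_{v\in S}w(v)$.

\medskip\noindent
\textbf{Linear programming.} We use duality in the following minimax form. Let $\mathcal P$ be a polytope and let $f_1,\dots,f_m$ be linear functions. If no $x\in\mathcal P$ satisfies $f_i(x)\ge\frac12$ for all $i$, then some convex combination of the $f_i$ is less than $\frac12$ on all of $\mathcal P$.

\medskip\noindent
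\textbf{Random lists.} Let $\ell$ be a positive integer and $t=\ell^2$. Our lists will be $\ell$-subsets of $[t]$. For a tuple $\mathbf X=(X_1,\dots,X_t)$ of subsets of a finite set $W$, and for $v\in W$, put
$$x(v)=\frac{|\{c:v\in X_c\}|}{t},\qquad p_{\mathbf X}(v)=\max\{0,\ x(v)-1/\ell\}^\ell.$$
Note that $p_{\mathbf X}(v)$ is a convex function of $x(v)$. A list assignment $L$ \emph{blocks} $\mathbf X$ if some $v\in W$ lies in $X_c$ for every $c\in L(v)$. If a coloring from the lists has color classes $I_1,\dots,I_t$, and $I_c\cap X_c=\emptyset$ for every $c$, then $L$ does not block $\mathbf X$.

\begin{lemma}\label{lem:lists}
Let $(\mathbf X^\alpha)$ be a finite family of such tuples, and let $\kappa_\alpha$ be real numbers with $\sum_\alpha e^{-\kappa_\alpha}\le1$. Then some list assignment on $W$ blocks every $\mathbf X^\alpha$ for which $\sum_{v\in W}p_{\mathbf X^\alpha}(v)>\kappa_\alpha$.
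\end{lemma}

\begin{proof}
Choose the lists independently and uniformly. A list lies in a given set of $xt$ colors with probability $\binom{xt}{\ell}/\binom t\ell\ge\max\{0,x-1/\ell\}^\ell$. Hence, a tuple as in the statement is left unblocked with probability at most $\exp(-\sum_vp_{\mathbf X^\alpha}(v))<e^{-\kappa_\alpha}$. The union bound finishes the proof.
\end{proof}

\section{Regular hypergraphs with small list chromatic number}\label{sec:constr}

In this section, we prove the second part of Theorem \ref{thm:regular}. The coloring is a simplified version of the preference order algorithm of \cite{MT}.

Let $h=\lfloor r/2\rfloor\ge2$. Take disjoint sets $V_1,\dots,V_r$ of size $m$, and let $H$ be the union of $d$ independent uniformly random perfect matchings of the complete $r$-partite $r$-graph on them. We fix $d$ and let $m\to\infty$. As usual in such models, the number of pairs of edges with two common vertices is asymptotically Poisson with constant mean. Thus, $H$ is simple with probability bounded away from $0$.

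Call a nonempty vertex set $S$ \emph{crowded} if at least $4|S|$ edges have at least $h$ vertices in $S$. Let $s\le m/8$, and consider $4s$ given $h$-sets, each assigned to one of the matchings. The probability that they lie in distinct edges of their matchings is at most $(m(m-4s)^{-h})^{4s}\le(2^hm^{1-h})^{4s}$. So the expected number of crowded sets of size $s$ is at most
$$\binom{rm}{s}\binom{ds^h}{4s}(2^hm^{1-h})^{4s}\le\big(Bd^4(s/m)^{4h-5}\big)^s$$
for some $B=B(r)$. Put $\zeta=(2Bd^4)^{-1/(4h-5)}$, which is at most $1/8$ for large $d$. For $s\le\zeta m$, the bound is at most $2^{-s}$, and for each fixed $s$ it tends to $0$. Therefore, we can fix a simple $H$ with no crowded set of size at most $\zeta m$.

Consider lists of size $\ell=\lceil\log_2(r/\zeta)\rceil$. For large $d$, we have $4r\le\ell\le10(\ln d)/r$. For each color and each $k\in[h]$, assign the color to one of $V_{2k-1}$ and $V_{2k}$, uniformly and independently. A vertex of $V_1\cup\dots\cup V_{2h}$ is \emph{bad} if no color on its list is assigned to its part. The expected number of bad vertices is at most $rm2^{-\ell}\le\zeta m$, and we fix an outcome with at most this many. Each remaining vertex of these parts receives a color from its list that is assigned to its part. If $r$ is odd, color $V_r$ arbitrarily from the lists.

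An edge with fewer than $h$ bad vertices has no bad vertex in $V_{2k-1}\cup V_{2k}$ for some $k$, so it is not monochromatic. Every nonempty set $S$ of bad vertices has a member lying in fewer than $4r$ of the edges that meet $S$ in at least $h$ vertices. Remove such members one by one, and color the bad vertices in the reverse order. Whenever the current vertex is the $h$-th bad vertex of an edge to be colored, avoid the color of an earlier bad vertex of this edge. Fewer than $4r$ colors are forbidden at each step, so we obtain a proper coloring. \qed

\section{List coloring arbitrary uniform hypergraphs}\label{sec:main}

In this section, we prove the lower bound in Theorem \ref{thm:main}. We begin by describing what prevents a sparse skeleton.

\begin{lemma}\label{lem:dual}
Let $D$ be a positive integer, and let $H$ be an $r$-graph on $V$ with $\pd(H)>4r^2D$. Then there are a random edge $e$ of $H$ and a function $w:V\to[0,\infty)$ with $w(V)=2r$ such that, for all distinct $u,v\in V$,
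$$\Pb(v\in e)\le w(v)\qquad\text{and}\qquad\Pb(u,v\in e)\le\frac rD\,w(v).$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the polytope of functions $x$, defined on ordered pairs of distinct vertices, with $0\le x\le1$ and $\sum_ux(v,u)\le D$ for every $v$. For an edge $e$, let $x(e)$ be the sum of $x$ over the ordered pairs in $e$.

Suppose that some $x\in\mathcal P$ has $x(e)\ge\frac12$ for every edge. Then the pairs with $x(v,u)\ge1/(2r^2)$ form an oriented skeleton with outdegrees at most $2r^2D$. Its degeneracy is at most $4r^2D$, a contradiction.

Hence, there is a random edge $f$ with $\E x(f)<\frac12$ for all $x\in\mathcal P$. Call $(v,u)$ \emph{heavy} if $\Pb(u,v\in f)>\frac rD\Pb(v\in f)$. As $\sum_{u\ne v}\Pb(u,v\in f)=(r-1)\Pb(v\in f)$, the indicator function of the heavy pairs belongs to $\mathcal P$. So $f$ contains no heavy pair with probability more than $\frac12$. Let $e$ be $f$ conditioned on this event, and let $w(v)=2\Pb(v\in f)$.
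\end{proof}

Next, we describe the step that lowers the uniformity. Let $V$ be linearly ordered, and let $w:V\to(0,\infty)$ satisfy $w(V)\le A$. Let $\mu$ be a measure on $V^r$, let $i\in[r]$, and let $Q\subset[r]\setminus\{i\}$ be nonempty. On $\mathbb R^{Q\times V}$ we use the inner product
$$\langle y,z\rangle=\sum_{j\in Q}\sum_{v\in V}\frac{y(j,v)z(j,v)}{w(v)}.$$
For $u\in V$, define $z_u(j,v)=\mu_{ij}(u,v)$. Given $\rho,\eta\in(0,1)$ and $I\subset V$, the \emph{link algorithm} starts with $\Delta=0$ and $Y=T=X=\emptyset$. It treats the vertices $u$ in order, using the first rule that applies.
\begin{enumerate}
\item If $\mu_i(u)<\eta w(u)$, skip $u$.
\item If $\langle\Delta,z_u\rangle\le0$, add $u$ to $Y$ and replace $\Delta$ by $\Delta+z_u$.
\item If $u\in I$, add $u$ to $T$ and replace $\Delta$ by $\Delta-z_u/\rho$.
\item Otherwise, add $u$ to $X$.
\end{enumerate}
Thus, $T\subset I$ and $X\cap I=\emptyset$. Two further properties are immediate.
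\begin{itemize}
\item[(a)] The run does not change if $I$ is replaced by any set $I'$ with $T\subset I'\subset I$.
\item[(b)] If $W$ is an initial segment of $V$, then the run on $W$ depends only on $I\cap W$ and $\mu|_{v_i\in W}$.
\end{itemize}

\begin{lemma}\label{lem:link}
Suppose that $\|\mu\|\le2$, and that $\mu_{ij}(u,v)\le\sigma w(v)$ for all $j\in Q$ and $u,v\in V$. Assume that $s:=rA\sigma/\rho\le\frac15$. Put $\mu'=\rho^{-1}\mu|_{v_i\in T}$ and $\nu=\mu|_{v_i\notin X}$. Then $w(T)\le3\rho/\eta$, and
$$\|\mu'_j-\nu_j\|_1\le\sqrt{5s}+\eta A+3\rho\qquad\text{for every }j\in Q.$$
\end{lemma}

\begin{proof}
Let $\mu^\circ=\mu|_{v_i\in Y}$, $m^\circ=\|\mu^\circ\|$ and $m'=\|\mu'\|$. At the end of the algorithm, we have $\Delta(j,\cdot)=\mu^\circ_j-\mu'_j$. Every increment of $\Delta$ has nonpositive inner product with the current value of $\Delta$. Moreover, $\langle z_u,z_u\rangle\le r\sigma\mu_i(u)$. Hence, the final vector satisfies
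$$\langle\Delta,\Delta\rangle\le r\sigma\big(\mu_i(Y)+\rho^{-2}\mu_i(T)\big)\le\frac{r\sigma}{\rho}(m^\circ+m').$$
By the Cauchy--Schwarz inequality, for every $j\in Q$,
$$(m'-m^\circ)^2\le\|\mu^\circ_j-\mu'_j\|_1^2\le A\langle\Delta,\Delta\rangle\le s(m^\circ+m').$$
As $m^\circ\le2$ and $s\le\frac15$, this forces $m'\le3$. Therefore, $\|\mu^\circ_j-\mu'_j\|_1\le\sqrt{5s}$ and $\eta w(T)\le\mu_i(T)\le3\rho$. Finally, $\nu-\mu^\circ$ is the part of $\mu$ on which $v_i$ is skipped or lies in $T$, and its mass is at most $\eta A+3\rho$.
\end{proof}

For the rest of this section, fix $\eps\in(0,\frac12)$, let $D\to\infty$, and let $H$, $e$ and $w$ be as in Lemma \ref{lem:dual}. Vertices of weight $0$ almost surely avoid $e$, so we delete them. Order $V$ by decreasing weight, breaking ties arbitrarily. Set
$$\pi(v)=\Pb(v\in e),\qquad\rho=D^{-(1-\eps)/(r-1)}.$$
Iterating the link algorithm gives the following container statement.

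\begin{lemma}\label{lem:container}
There is a map $T\mapsto X(T)$ on subsets of $V$ with the following properties.
\begin{enumerate}
\item For every initial segment $W$, the set $X(T)\cap W$ depends only on $T\cap W$.
\item Every independent set $I$ has a subset $T$ such that
$$w(T)=O(\rho\ln D),\qquad X(T)\cap I=\emptyset,\qquad\pi(X(T))\ge1-o(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\mu^1$ be the distribution of $e$, written as a tuple in the order of $V$. Let $I\subset V$ be arbitrary. For $i=1,\dots,r-1$, run the link algorithm on $\mu^i$ and $I$ at position $i$, with $Q=\{i+1,\dots,r\}$ and $\eta=1/\ln D$. Let $T_i$ and $X_i$ be the output, and put $\mu^{i+1}=\rho^{-1}\mu^i|_{v_i\in T_i}$. Let $X_r$ be the support of $\mu^r_r$, and define $X(I)=X_1\cup\dots\cup X_r$.

If $W$ is an initial segment and $v_i\in W$, then $v_1,\dots,v_{i-1}\in W$. By (b) and induction on $i$, the measure $\mu^i|_{v_i\in W}$ and the sets $T_i\cap W$ and $X_i\cap W$ depend only on $I\cap W$. This proves the first property.

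Now let $I$ be independent, and put $T=T_1\cup\dots\cup T_{r-1}$. By (a), we have $X(T)=X(I)$. This set is disjoint from $I$. Indeed, this is clear for $X_1,\dots,X_{r-1}$, and it holds for $X_r$ because every edge in the support of $\mu^r$ has its first $r-1$ vertices in $I$.

At step $i$, we may use $A=2r$ and $\sigma=\rho^{1-i}r/D$ in Lemma \ref{lem:link}, so that $s=O(\rho^{1-r}/D)=o(1)$. By induction on $i$, the lemma applies at every step and gives
$$\|\mu^{i+1}\|=\|\mu^i\|-\mu^i_i(X_i)+o(1),\qquad \mu^{i+1}_j(S)\le\mu_j(S)+o(1)$$
for all $j>i$, uniformly in $S\subset V$. It also gives $w(T)=O(\rho\ln D)$. Since $\mu^r_r(X_r)=\|\mu^r\|$, we conclude that
$$\pi(X(T))\ge\sum_{i=1}^r\mu_i(X_i)\ge\sum_{i=1}^r\mu^i_i(X_i)-o(1)=1-o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D=\lfloor(\pd(H)-1)/(4r^2)\rfloor$, and let
$$\ell=\Big\lfloor\frac{1-2\eps}{r-1}\log_rD\Big\rfloor,\qquad t=\ell^2.$$
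It is enough to show that $\ch(H)>\ell$ for large $D$. For $h\in\mathbb Z$, let $W_h=\{v:w(v)\ge2^h\}$ and $V_h=W_h\setminus W_{h+1}$. Note that every $S\subset V$ satisfies
\begin{equation}\label{eq:dyadic}
\sum_h2^{h+1}|S\cap W_h|\le4w(S).
\end{equation}

We choose the lists on each nonempty $V_h$ separately. Apply Lemma \ref{lem:lists} to the tuples $(X(S_c)\cap V_h)_{c\in[t]}$, indexed by all choices of $S_1,\dots,S_t\subset W_h$, with
$$\kappa=\ln(1/\rho)\sum_c|S_c|+\rho t|W_h|.$$
This is allowed, as the sum of $e^{-\kappa}$ is $(1+\rho)^{t|W_h|}e^{-\rho t|W_h|}\le1$.

Suppose that $H$ has a proper coloring from the resulting lists. Apply Lemma \ref{lem:container} to its color classes to get $T_1,\dots,T_t$, and let $\mathbf X=(X(T_c))_{c\in[t]}$. This tuple is not blocked, and its restriction to $V_h$ is the tuple indexed by the sets $T_c\cap W_h$. Hence,
$$\sum_{v\in V_h}p_{\mathbf X}(v)\le\ln(1/\rho)\sum_c|T_c\cap W_h|+\rho t|W_h|.$$
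Multiplying by $2^{h+1}$, summing over $h$ and using \eqref{eq:dyadic}, we obtain
$$\sum_v\pi(v)p_{\mathbf X}(v)\le\sum_vw(v)p_{\mathbf X}(v)=O(\rho\ln^4D).$$
On the other hand, $\pi(V)=r$, and $\sum_v\pi(v)x(v)=\frac1t\sum_c\pi(X(T_c))\ge1-o(1)$. By convexity,
$$\sum_v\pi(v)p_{\mathbf X}(v)\ge\Big(\frac1r-o(1)\Big)^\ell\ge D^{-(1-2\eps)/(r-1)-o(1)}.$$
These two estimates contradict each other for large $D$.
\end{proof}

\section{List coloring regular hypergraphs}\label{sec:regular}

In this section, we prove the first part of Theorem \ref{thm:regular}. For $r<32$ it follows from Corollary \ref{cor:simple}, so assume that $r\ge32$. Let $H$ be a simple $d$-regular $r$-graph on a set $V$ of $n>d$ vertices. Asymptotic notation refers to $d\to\infty$, uniformly in $n$.

Let $J$ be the largest integer with $r/2^J\ge16$. Put $b=1/200$, and for $0\le j\le J$, let
$$a_j=\frac{2^j}{4r},\qquad k_j=\Big\lfloor\frac r{2^j}\Big\rfloor.$$
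The $k_j$ are distinct integers of size at least $16$. Also, $a_j\le1/64$ and $a_jk_j\le1/4$. We deduce the theorem from the following container statement with several scales.

\begin{lemma}\label{lem:scales}
There are families $\mathcal U_0,\dots,\mathcal U_J$ of subsets of $V$, with $\ln|\mathcal U_j|=O(nd^{-a_j}\ln^2d)$, such that the following holds. For every independent set $I$, there are sets $U_j\in\mathcal U_j$ disjoint from $I$ such that $\sum_j4^j|U_j|\ge bn$.
\end{lemma}

\begin{proof}[Proof of the first part of Theorem \ref{thm:regular}, assuming Lemma \ref{lem:scales}]
Let $\ell=\lfloor(\ln d)/(24r)\rfloor$ and $t=\ell^2$. Apply Lemma \ref{lem:lists} to all tuples in $\mathcal U_0^t,\dots,\mathcal U_J^t$, with $\kappa=t\ln|\mathcal U_j|+\ln(J+1)$ on $\mathcal U_j^t$. Suppose that $H$ has a proper coloring from the resulting lists. Let $U_{j,c}$ be the sets given by Lemma \ref{lem:scales} for the class of color $c$, and let $y_j$ be the average of $|U_{j,c}|/n$ over $c$.

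The tuple $(U_{j,c})_{c\in[t]}$ is not blocked. By convexity, $\max\{0,y_j-1/\ell\}^\ell=O(d^{-a_j}\ln^4d)$. Taking $\ell$-th roots gives $y_j\le\exp(-6\cdot2^j)+o(1)$. Therefore,
$$b\le\sum_{j=0}^J4^jy_j\le\sum_{j\ge0}4^je^{-6\cdot2^j}+o(1)<0.003+o(1),$$
a contradiction. Thus, $\ch(H)\ge\ell+1$.
\end{proof}

A \emph{$j$-record} is a list of $O(1)$ objects, each of which is an integer between $0$ and $n$ or a subset of $V$ of size $O(nd^{-a_j}\ln d)$. For any fixed implied constants, there are $\exp(O(nd^{-a_j}\ln^2d))$ such records. A concatenation of $O(1)$ records with indices at least $j$ is again a $j$-record. Below, ``determined'' means computed by a rule that depends on $H$ only.

\begin{lemma}\label{lem:increment}
Let $I$ be independent, and let $U_0,\dots,U_J\subset V$ satisfy $\sum_j4^j|U_j|<bn$. Then there are an index $j$ and a set $X\subset V\setminus I$ such that $|X\setminus U_j|=\Omega(n)$, and $X$ is determined by $U_j,\dots,U_J$ and a $j$-record.
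\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:scales}, assuming Lemma \ref{lem:increment}]
Start with empty sets $U_j$. While $\sum_j4^j|U_j|<bn$, apply Lemma \ref{lem:increment} and replace $U_j$ by $U_j\cup X$. This ends after $O(1)$ rounds. For each $j$, the sets $U_j,\dots,U_J$ change only in rounds that return an index at least $j$. Such a round uses only these sets and a record of index at least $j$. Hence, the final $U_j$ is determined by a $j$-record. Let $\mathcal U_j$ be the family of all sets that arise as the final $U_j$ for some $I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:increment}]
Let $\xi=b/(2r(J+1))$, and let $\eps>0$ be sufficiently small with respect to $r$. We run a process whose \emph{state} consists of a level $j\in\{0,\dots,J\}$, a nonempty set $Q\subset[r]$ of open positions, a cost $\gamma\in[0,\frac12]$, and a probability distribution $\mu$ on ordered edges $(v_1,\dots,v_r)$ of $H$. We maintain the following conditions.
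\begin{itemize}
\item[(i)] On the support of $\mu$, we have $v_i\in I$ for $i\notin Q$, and $v_i\notin U_j$ for $i\in Q$.
\item[(ii)] We have $\mu_i(v)\le K/n$ and $\mu_{is}(u,v)\le Kd^{\gamma-1}/n$ for distinct $i,s\in Q$ and all $u,v\in V$.
\item[(iii)] The state is determined by $U_j,\dots,U_J$ and a $j$-record.
\end{itemize}
Each step multiplies $K$ by a factor depending only on $r$, and we will bound the number of steps in terms of $r$. So $K=O(1)$ throughout. The choice of a step may depend on $I$ and on all the sets $U_h$. For (iii), we only need that its effect can be reproduced from the record.

At a level $j\ge1$, write $U=U_{j-1}$ and $g_i=\mu_i(U)$, and define the potential
$$\Phi=\gamma+\sum_{i\in Q}\sum_{h<j}\frac{2\cdot4^h}{r}\,\mu_i(U_h)+\xi\sum_{i\in Q}g_i(1-g_i).$$
At level $0$, put $\Phi=\gamma$. We will show that $\Phi\le\frac1{10}$ at all positive levels, and on arrival at level $0$.

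\medskip\noindent
\textbf{Initialization.} A uniformly random ordered edge has uniform marginals, as $H$ is regular. Its pair marginals are at most $1/(nd)$, as $H$ is simple. Since $2^J>r/32$, it meets $U_J$ with probability at most $r|U_J|/n<rb/4^J<\frac12$. Let $\mu$ be its distribution conditioned on avoiding $U_J$, and set $j=J$, $Q=[r]$ and $\gamma=0$. Then (i)--(iii) hold, and $\Phi\le4b+\xi r$.

We now repeatedly perform the first of the following steps that applies.

\medskip\noindent
\textbf{Step 1: stop.} Suppose that $Q=\{i\}$. Return $j$ and the support $X$ of $\mu_i$. By (i) and the independence of $I$, this set is disjoint from $I$ and from $U_j$. By (ii), it has at least $n/K$ elements.

\medskip\noindent
\textbf{Step 2: close a position.} Suppose that $j=0$, in which case take any $i\in Q$, or that $g_i>2^{-j}$ for some $i\in Q$. Run the link algorithm on $\mu$ and $I$ at position $i$. Use the position set $Q\setminus\{i\}$, a fixed order of $V$, and
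$$w\equiv1/n,\qquad\rho=d^{-a_j},\qquad\eta=1/\ln d.$$
Lemma \ref{lem:link} applies with $A=1$ and $\sigma=Kd^{\gamma-1}$, and its error term is $o(1)$. We have $|T|\le3nd^{-a_j}\ln d$, and by (a), the set $X$ is determined by the state, $i$ and $T$. If $\mu_i(X)\ge\eps$, return $j$ and $X$. In this case, $|X\setminus U_j|\ge\eps n/K$ by (i) and (ii).

Otherwise, consider $\mu'=\rho^{-1}\mu|_{v_i\in T}$ and $\nu=\mu|_{v_i\notin X}$. Let $M=\max_{s\in Q,v\in V}\mu_s(v)$. Delete from $\mu'$ the tuples with $\mu'_s(v_s)>2M$ for some $s\in Q\setminus\{i\}$. At such a vertex, $\mu'_s\le2(\mu'_s-\nu_s)$, so the deleted mass is $o(1)$. Normalize what remains to get the new distribution, remove $i$ from $Q$, and increase $\gamma$ by $a_j$. Conditions (i)--(iii) persist. Each remaining open marginal has changed by at most $2\eps+o(1)$ in the $\ell^1$-norm.

If $j\ge1$, then position $i$ contributed at least $2^{-j}\cdot2\cdot4^{j-1}/r=2a_j$ to $\Phi$. Hence, $\Phi$ changes by at most $a_j-2a_j+O(\eps)+o(1)<0$. At level $0$, the cost increases by at most $ra_0=\frac14$ in total, so it stays below $\frac12$.

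\medskip\noindent
\textbf{Step 3: split.} Now $j\ge1$. Write $k=k_j$. Suppose that there are $i\in Q$, a set $S\subset Q\setminus\{i\}$ with $1\le|S|\le k$, and sets $Z_s\in\{U_0,\dots,U_{j-1}\}$ for $s\in S$, such that
\begin{equation}\label{eq:cov}
\Big|\Cov\Big(\one_U(v_i),\ \prod_{s\in S}\one_{Z_s}(v_s)\Big)\Big|>\eps.
\end{equation}
For $v$ in the support of $\mu_i$, let $f(v)=\Pb(v_s\in Z_s\text{ for all }s\in S\mid v_i=v)$. Then $|\Cov(\one_U(v_i),f(v_i))|>\eps$.

We approximate $f$ by a function with a short description. Independently for each $s\in S$, let $R_s$ contain each element of $Z_s$ independently with probability $\rho=d^{-a_j}$. Put
$$\hat f(v)=\rho^{-|S|}\,\Pb(v_s\in R_s\text{ for all }s\in S\mid v_i=v).$$
Over the choice of the sets $R_s$, the mean of $\hat f(v)$ is $f(v)$. Its variance is at most $\rho^{-k}$ times the probability that two independent samples from $\mu$, conditioned on $v_i=v$, agree at some position in $S$. By (ii), and since $\rho^{-k}\le d^{1/4}$ and $\gamma\le\frac12$, this variance is $O(d^{-1/4}/(n\mu_i(v)))$. Hence,
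$$\sum_v\mu_i(v)\,\E|\hat f(v)-f(v)|=O\Big(d^{-1/8}\sum_v\sqrt{\mu_i(v)/n}\Big)=O(d^{-1/8}).$$
By Markov's inequality, we can fix the sets $R_s$ so that $|R_s|=O(\rho n)$ and $\sum_v\mu_i(v)|\hat f(v)-f(v)|=o(1)$.

The function $\min\{\hat f,1\}$ approximates $f$ at least as well, and it is the average of the indicators of the sets $\{\hat f>y\}$ over $y\in[0,1]$. So one such set $W$ satisfies
$$|\Cov(\one_U(v_i),\one_W(v_i))|\ge\eps/2.$$
This set is determined by the state, $i$, $S$, the sets $R_s$ and the number $|W|$. Let $p=\mu_i(W)$. The covariance is at most $p(1-p)$ in absolute value, so $p$ and $1-p$ are both at least $\eps/2$.

Consider conditioning $\mu$ on the value of $\one_W(v_i)$. On average over the two outcomes, the linear terms of $\Phi$ do not change, and no variance $g_s(1-g_s)$ increases. The variance at position $i$ drops on average by at least $(\eps/2)^2/(p(1-p))\ge\eps^2$. We condition on an outcome that lowers $\Phi$ by at least $\xi\eps^2$. Conditions (i)--(iii) persist.

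\medskip\noindent
\textbf{Step 4: sieve.} Now $j\ge1$, every $g_i$ is at most $2^{-j}$, and \eqref{eq:cov} never holds. Let $\mathcal E$ be the event that $v_i\notin U$ for all $i\in Q$. We condition $\mu$ on $\mathcal E$ and lower the level to $j-1$. To analyze this step, note first that
$$C:=\sum_{i\in Q}g_i\le\frac{r\Phi}{2\cdot4^{j-1}}\le\frac{k+1}{10}\le\frac k8.$$

Let either $F=1$ and $Q'=Q$, or $F=\one_{U_h}(v_m)$ and $Q'=Q\setminus\{m\}$, where $m\in Q$ and $h<j$. Removing one factor at a time by the failure of \eqref{eq:cov}, we get
$$\Big|\E\Big[F\prod_{i\in S}\one_U(v_i)\Big]-\E F\prod_{i\in S}g_i\Big|\le k\eps\qquad\text{for all }S\subset Q'\text{ with }|S|\le k.$$
Let $N$ be the number of $i\in Q'$ with $v_i\in U$. The Bonferroni inequalities state that
$$\Big|\one_{N=0}-\sum_{q<k}(-1)^q\binom Nq\Big|\le\binom Nk.$$
Apply them under $\mu$, weighted by $F$, and also to independent events of probabilities $g_i$. The $k$-th elementary symmetric polynomial in the $g_i$ is at most $C^k/k!\le(e/8)^k\le e^{-k}$. Therefore,
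$$\Big|\E[F\one_{N=0}]-\E F\prod_{i\in Q'}(1-g_i)\Big|\le2e^{-k}\,\E F+O(\eps).$$
The product here is at least $e^{-2C}\ge e^{-k/4}$. Taking $F=1$ shows that $\Pb(\mathcal E)\ge e^{-k/4}/2$, so (i)--(iii) hold at the new level. Moreover, writing $\beta_j=2e^{-3k_j/4}$ and comparing the two choices of $F$, we get
$$\Pb(v_m\in U_h\mid\mathcal E)\le\lambda_j\,\mu_m(U_h)+O(\eps),\qquad\text{where}\quad\lambda_j=\frac{1+\beta_j}{(1-\beta_j)(1-2^{-j})}.$$
Thus, the new potential is at most $\lambda_j\Phi+\xi r+O(\eps)$. The implied constant depends on $r$ only, and not on $K$.

\medskip\noindent
\textbf{Termination.} We have $\prod_{j\ge1}(1-2^{-j})^{-1}<3.5$, and the $k_j$ are distinct and at least $16$. Hence, $\prod_j\lambda_j<4$. At positive levels, only Step 4 can increase $\Phi$. So at these levels, and on arrival at level $0$,
$$\Phi\le4\big(4b+(J+1)(\xi r+O(\eps))\big)\le20b=\frac1{10},$$
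as promised. Step 2 occurs at most $r$ times, Step 4 at most $J$ times, and Step 3 at most $1/(\xi\eps^2)$ times per level. The process therefore ends after a number of steps bounded in terms of $r$. It can end only by returning a set in Step 1 or Step 2, and by (iii), this set has the required description.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} has an algorithmic consequence. Let $D$ be the least positive integer for which the linear program in the proof of Lemma \ref{lem:dual} is feasible. Orienting an optimal skeleton shows that $D\le\pd(H)\le4r^2D$. Thus, for fixed $r$, one can compute in polynomial time a number $D$ such that $\Omega(\log D)\le\ch(H)\le O(D)$, for every $r$-graph $H$ with at least one edge.

Two questions remain open. First, we have proved the bound of order $(\ln d)/r$ only for simple regular hypergraphs, and we do not know whether every $r$-graph satisfies $\ch(H)\ge c\,(\ln\pd(H))/r$ with an absolute $c>0$. Our argument does not extend directly. Step 3 above uses samples at all open positions, whereas the proof of Theorem \ref{thm:main} needs the status of each vertex to depend only on vertices of at least the same weight. Second, for $r\ge4$ we have not determined the exact constant in Theorem \ref{thm:regular}. The natural candidate is the one attained by the random hypergraphs of M\'eroueh and Thomason \cite{MT}.

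\begin{thebibliography}{99}
\bibitem{A} N. Alon, Degrees and choice numbers, \emph{Random Structures Algorithms} 16 (2000), 364--368.
\bibitem{AK1} N. Alon and A. Kostochka, Hypergraph list coloring and Euclidean Ramsey theory, \emph{Random Structures Algorithms} 39 (2011), 377--390.
\bibitem{AK2} N. Alon and A. Kostochka, Dense uniform hypergraphs have high list chromatic number, \emph{Discrete Math.} 312 (2012), 2119--2125.
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.
\bibitem{BS} J. Balogh and W. Samotij, An efficient container lemma, \emph{Discrete Analysis} 2020:17.
\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{EGLNV} G. Even, O. Goldreich, M. Luby, N. Nisan and B. Veli\v{c}kovi\'c, Efficient approximation of product distributions, \emph{Random Structures Algorithms} 13 (1998), 1--16.
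\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.
\bibitem{HP} P. Haxell and M. Pei, On list coloring Steiner triple systems, \emph{J. Combin. Des.} 17 (2009), 314--322.
\bibitem{HV} P. Haxell and J. Verstra\"ete, List coloring hypergraphs, \emph{Electron. J. Combin.} 17 (2010), R129.
\bibitem{MT} A. M\'eroueh and A. Thomason, List colorings of multipartite hypergraphs, \emph{Random Structures Algorithms} 55 (2019), 950--979.
\bibitem{ST1} D. Saxton and A. Thomason, List colourings of regular hypergraphs, \emph{Combin. Probab. Comput.} 21 (2012), 315--322.
\bibitem{ST2} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.
\bibitem{T} I. Tomon, Independent sets in degree-bounded graphs, arXiv:2611.41156 (2026).
\bibitem{V} V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), \emph{Diskret. Analiz} 29 (1976), 3--10.
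\end{thebibliography}

\end{document}
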